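\documentclass[oneside,reqno]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\Der}{\mathsf{Der}}
\newcommand{\dd}{\mathsf{d}}
\DeclareMathOperator{\trdeg}{trdeg}
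\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The deriving transformations on elementary functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The axioms of a differential category describe differentiation by equations, without limits. Vienney showed that they need not determine it, by adjoining a formal function symbol to the polynomials. We show that they do not determine it even for the elementary functions of calculus, and we measure the failure exactly. The algebra modality of real functions built from polynomials, $\exp$, $\sin$, $\log$, and $\arctan$ has precisely one deriving transformation for each pair $(a,b)$ of nonzero real numbers. It sends $e^x$ to $ae^x$ and $\sin x$ to $b\cos x$. We then consider larger theories of elementary analytic functions, in which singularities may cancel, as in $\sin x/x$. Among those stable under the usual derivative, there are exactly three maximal theories with more than one deriving transformation. They correspond to the equations $a=1$, $b=1$, and $a=b$. We describe their functions by a local normal form, and obtain a necessary and sufficient condition for a theory of elementary functions to force uniqueness of differentiation.
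\end{abstract}

\section{Introduction}

A differential category \cite{BCS2006,BCLS2020} comes with an algebra modality, which specifies a class of functions, and a deriving transformation, which differentiates them. The deriving transformation is only required to satisfy the linear, product, chain, and interchange rules. In analysis, by contrast, the derivative is a limit. It is natural to ask how much of this limit the rules remember.

Lemay proved that an algebra modality with the Seely isomorphisms has at most one deriving transformation \cite{Lemay2026}, and asked whether uniqueness always holds. Vienney \cite{Vienney} showed that the binary Seely isomorphism suffices, and that uniqueness also holds for the modality of all smooth functions of \cite{CLLW2021}. He answered the general question negatively, with modalities of formal terms in a function symbol $f$ whose derivative can be chosen in many ways.

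Uniqueness thus holds for polynomials and for smooth functions, and the counterexamples are syntactic. This leaves open the case for which the rules of differentiation were first written down: \emph{Do the axioms determine the derivative of the elementary functions? If not, which functions must be present for them to do so?} We answer both questions.

Let $\E$ consist of the functions on the spaces $\R^n$ obtained from polynomials by sums, products, $\exp$, $\sin$, $\arctan$, and logarithms of positive functions. Theorem \ref{thm:class} shows that the deriving transformations on the associated algebra modality are in bijection with $G=(\R^\times)^2$. The one attached to $(a,b)$ satisfies
\[
De^x=a\,e^x,\qquad D\sin x=b\cos x,\qquad D\log f=\frac{Df}{af},\qquad D\arctan f=\frac{Df}{b(1+f^2)}.
\]
So the axioms determine differentiation up to exactly two constants, which stand for the limits of $(e^x-1)/x$ and $\sin x/x$ at $0$. The functions keep their usual values, and the resulting differential modalities are pairwise non-isomorphic. Even the Lie algebra of a Lie group can depend on $(a,b)$ (Example \ref{ex:Lie}).

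The second question is the harder one. We study \emph{elementary theories}: classes of analytic functions which contain $\E$, are closed under composition, and in which every function is algebraic over a tower of exponentials and logarithms belonging to the class (Definition \ref{def:elem}). Such a class may contain functions with removable singularities, and these constrain $(a,b)$. For instance, differentiating $x\cdot\frac{\sin x}{x}=\sin x$ at $0$ gives $b=1$. Other functions give nonlinear equations, such as $ab=1$, and there are infinitely many functions to consider.

Our main result, Theorem \ref{thm:main}, is that only the five \emph{distinguished subgroups} of $G$ in Table \ref{table} matter. For each of them there is an elementary theory $\LL_H$ whose deriving transformations are indexed by $H$. If an elementary theory is stable under the usual derivative and has any other deriving transformation, then it lies in one of the three theories $\LL_{G_{\exp}}$, $\LL_{G_{\sin}}$, $\LL_{G_\Delta}$.

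\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$H$ & equations & a function in $\LL_H$ & further neutral operations\\
\hline
$G$ & none & $(e^{\sqrt2x}-1)/(e^x-1)$ & none\\
\hline
$G_{\exp}$ & $a=1$ & $(e^x-1)/x$ & $\exp$, $\log$\\
\hline
$G_{\sin}$ & $b=1$ & $\sin x/x$ & $\sin$, $\cos$, $\arctan$\\
\hline
$G_\Delta$ & $a=b$ & $\sin x/(e^x-1)$ & complex powers\\
\hline
$G_0$ & $a=b=1$ & $\sin(e^x-1)/x$ & all of the above\\
\hline
\end{tabular}
\caption{The five distinguished subgroups. Algebraic operations and real powers are neutral in every row. See Definition \ref{def:neutral}.}
\label{table}
\end{table}

Theorem \ref{thm:normal} describes $\LL_H$ without reference to differentiation. Its functions are locally composites of $\exp$, $\sin$, $\log$, $\arctan$, and of germs built from the neutral operations of Table \ref{table}. Singularities may cancel inside these germs and nowhere else. This gives a necessary and sufficient condition for a theory to force uniqueness in itself and in all its elementary extensions stable under the usual derivative (Corollary \ref{cor:crit}). We also prove that, under a locality hypothesis, the deriving transformations form a point, a line, or a plane in $G$ (Theorem \ref{thm:affine}). Our results concern elementary theories, and we do not claim a criterion for arbitrary algebra modalities.

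Treating the sum, product, and chain rules as axioms goes back at least to Menger \cite{Menger}. Operators on $C^1(\R)$ satisfying the chain rule were studied by Artstein-Avidan, K\"onig, and Milman \cite{AKM}. Derivations with $D(e^f)=re^fDf$ for a constant $r$ occur in van den Dries's work on exponential rings \cite{vdD}, and for exponential polynomials the existence of rescaled derivatives can be read off from that work. Our transcendence tools are Ax's theorem \cite{Ax}, a form of Risch's structure theorem \cite{Risch}, and a lemma of Ax and Rosenlicht \cite{Rosenlicht}. One step of Proposition \ref{prop:generic} adapts the standard proof of Kashiwara's equivalence for $D$-modules \cite{HTT}. To our knowledge, the classification and the results of Sections \ref{sec:max} and \ref{sec:crit} are new.

\textbf{Outline.} Section \ref{sec:back} relates deriving transformations to partial derivatives. Section \ref{sec:twist} constructs the twisted derivations. Section \ref{sec:class} classifies the deriving transformations on an elementary theory. Section \ref{sec:max} determines the maximal theories, and Section \ref{sec:crit} gives the normal form and the uniqueness criterion.

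\textbf{Notations and conventions.} We write $\partial_j$ for the usual partial derivatives. A ring is \emph{stable under} $\partial$ (or $D$) if every $\partial_j$ (or $D_j$) preserves it. Derivations are $\R$-linear, and are extended $\C$-linearly from a ring $A$ to $A[i]=A\oplus iA$. The letters $I,J$ denote multi-indices. We use freely that in characteristic zero a derivation extends uniquely to an algebraic extension, so that its kernel is relatively algebraically closed.

\section{Differential categories and theories of functions}\label{sec:back}

This section contains background, following \cite{BCS2006,BCLS2020}. We only need the additive symmetric monoidal category $(\R\text{-}\mathsf{Vec},\otimes,\R)$.

\begin{definition}
An \emph{algebra modality} is a monad $(T,\mu,\eta)$ on $\R$-$\mathsf{Vec}$, with a commutative algebra structure on each $TV$ for which $\mu$ and all maps $T\phi$ are algebra homomorphisms. A \emph{deriving transformation} is a natural linear map $\dd\colon TV\to TV\otimes V$ such that:
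\begin{enumerate}
\item $\dd(\eta(v))=1\otimes v$ (linear rule);
\item $\dd(fg)=f\,\dd g+g\,\dd f$ (product rule);
\item if $F\in TTV$ and $\dd F=\sum_kF_k\otimes g_k$, then $\dd(\mu F)=\sum_k\mu(F_k)\,\dd g_k$ (chain rule);
\item $(\dd\otimes\mathsf{id})(\dd f)$ is symmetric in its last two factors (interchange rule).
\end{enumerate}
\end{definition}

\begin{definition}
A \emph{theory} $\T$ is a family of $\R$-algebras $\T(n)$ of real analytic functions on $\R^n$, for $n\ge0$, which contain the coordinates and are closed under composition: if $f\in\T(n)$ and $g_1,\dots,g_n\in\T(m)$, then $f\circ g\in\T(m)$. A \emph{derivative} on $\T$ consists of commuting derivations $D_1,\dots,D_n$ of each $\T(n)$ such that $D_jx_l=\delta_{j,l}$ and
\begin{equation}\label{eq:chain}
D_j(f\circ g)=\sum_l\big((D_lf)\circ g\big)\,D_jg_l.
\end{equation}
\end{definition}

\begin{construction}
View the elements of a vector space $V$ as functions on its dual $V^*$. Let $S^\T V$ be the algebra of functions on $V^*$ of the form $f(v_1,\dots,v_n)$, with $f\in\T(n)$ and $v_l\in V$. Linear maps act on the $v_l$, the unit $\eta$ is the inclusion of $V$, and $\mu$ is substitution. This is an algebra modality, and $S^\T\R^n=\T(n)$.
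\end{construction}

\begin{proposition}\label{prop:dict}
The deriving transformations on $S^\T$ are in bijection with the derivatives on $\T$, through the formula
\begin{equation}\label{eq:dict}
\dd\big(f(v_1,\dots,v_n)\big)=\sum_l(D_lf)(v_1,\dots,v_n)\otimes v_l.
\end{equation}
\end{proposition}
\begin{proof}
Given $\dd$, the case $V=\R^n$ of Equation \ref{eq:dict} defines the $D_l$, and naturality gives the general case. Conversely, let $D$ be a derivative. By Equation \ref{eq:chain} for linear $g$, the right-hand side of Equation \ref{eq:dict} is unchanged when the $v_l$ are expressed in terms of a linearly independent family. Two expressions of one function can be rewritten in terms of a common independent family, and they then coincide. So $\dd$ is well defined and natural. Under this correspondence, the four rules say respectively that $D_jx_l=\delta_{j,l}$, that the $D_j$ are derivations, that Equation \ref{eq:chain} holds, and that the $D_j$ commute.
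\end{proof}

\begin{proposition}\label{prop:rigid}
The algebra modality $S^\T$ has no nontrivial automorphism. Hence distinct deriving transformations on it give non-isomorphic differential modalities.
\end{proposition}
\begin{proof}
An automorphism $\theta$ is the identity on $S^\T0=\R$, so $\mu_0\circ\theta_\R=\mu_0$. Evaluation at $\phi\in V^*$ is $\mu_0\circ S^\T\phi$. By naturality, $\theta_V$ preserves the value of every function at every point.
\end{proof}

\begin{example}
Let $\E(n)$ be the smallest algebra of functions on $\R^n$ which contains the coordinates, contains $e^f$, $\sin f$, and $\arctan f$ whenever it contains $f$, and contains $\log f$ whenever it contains a positive $f$. By induction, $\E$ is a theory. If $f\in\E(n)$ has no zero, then $1/f=f\exp(-\log f^2)\in\E(n)$.

The modality $S^\E$ has the nullary Seely isomorphism $\R\simeq S^\E0$. It does not have the binary one, since $e^{xy}$ is not a finite sum of products $f(x)g(y)$.
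\end{example}

\section{Twisted derivations}\label{sec:twist}

\subsection{Towers}

A \emph{domain} is a nonempty connected open set $\Omega\subseteq\R^n$. Let $\OO(\Omega)$ be its ring of real analytic functions and $\mathcal M(\Omega)$ the fraction field. A \emph{pair of type} $\gamma\in\{1,i\}$ is a pair $(u,v)$ with $u\in\OO(\Omega)$ and $v=e^{\gamma u}$.

\begin{definition}
Let $(u_k,v_k)$, for $1\le k\le r$, be pairs of types $\gamma_k$. Let $K_k$ be the algebraic closure in $\mathcal M(\Omega)$ of the field generated over $\R$ by the coordinates and by $u_l,\re v_l,\im v_l$ for $l\le k$. The sequence is a \emph{tower} if, for each $k$, exactly one of $u_k$ and $v_k$ lies in $K_{k-1}[i]$. Step $k$ is \emph{exponential} if $u_k$ does, and \emph{logarithmic} if $v_k$ does. The \emph{top field} is $K=K_r$.
\end{definition}

In a tower, $\trdeg_\R K_k=n+k$. If we only know that at least one of $u_k,v_k$ lies in $K_{k-1}[i]$, we obtain a tower with the same top field by deleting the steps where both do. In particular, towers can be concatenated. So the union $\K(\Omega)$ of all top fields is a field. The functions in $\K(\Omega)\cap\OO(\Omega)$ are called \emph{elementary}.

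\begin{definition}\label{def:elem}
Let $A\subseteq\OO(\Omega)$ be a subalgebra containing the coordinates. A tower is \emph{in} $A$ if $u_k\in A$ and $v_k^{\pm1}\in A[i]$ for all $k$. We then write $A_k=A\cap K_k$. We call $A$ an \emph{elementary ring} if each of its elements lies in the top field of a tower in $A$. A theory is \emph{elementary} if it contains $\E$ and each $\T(n)$ is an elementary ring.
\end{definition}

The theory $\E$ is elementary. Indeed, $\log f$ belongs to the pair $(\log f,f)$, and $\arctan f$ belongs to a pair of type $i$ with $v=(1+if)/\sqrt{1+f^2}$.

For $c=(a,b)\in G=(\R^\times)^2$, put $c(1)=a$ and $c(i)=b$. Given a tower, put $c_k=c(\gamma_k)$. For a derivation $Z$, define
\[
\omega_k^c(Z)=\frac{Zv_k}{\gamma_kv_k}-c_kZu_k,\qquad \omega_k=\omega_k^{(1,1)}.
\]

\begin{lemma}\label{lem:tri}
Let $F\subseteq K$ be a subfield containing $\R(x)$ and all $u_k,\re v_k,\im v_k$.
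\begin{enumerate}
\item A $\C$-linear derivation $Z$ from $F[i]$ to an extension field is determined by the $Zx_j$ and the $\omega_k^c(Z)$.
\item Any real constants are the values $Zx_j$, $\omega^c_k(Z)$ of a derivation $Z$ of $K$. It preserves $F$ and each $K_k$. For fixed $c$, any two such derivations commute.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $F_k=F\cap K_k$. Let $y_k=u_k$ at a logarithmic step. At an exponential step, let $y_k$ be $e^{u_k}$ or $\sin u_k$ according to the type. Then $y_k$ is transcendental over $F_{k-1}$, and $F_k$ is algebraic over $F_{k-1}(y_k)$. An extension of $Z$ from $F_{k-1}$ to $F_k$ is therefore freely determined by $Zy_k$. Moreover, $\omega_k^c(Z)$ is an affine function of $Zy_k$, with nonzero slope $-c_k$, $e^{-u_k}$, or $1/\cos u_k$. This proves everything except commutation, which follows from (1) and the identity
\[
\omega_k^c([Z,Z'])=Z\omega_k^c(Z')-Z'\omega_k^c(Z).\qedhere
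\]
\end{proof}

\subsection{Construction of the twisted derivations}

\begin{theorem}[{Ax \cite[Theorem 3]{Ax}}]
Let $F$ be a field with derivations $D_1,\dots,D_n$ whose common kernel is $\C$. Let $y_1,\dots,y_m\in F$ and $z_1,\dots,z_m\in F^\times$ satisfy $D_jz_k=z_kD_jy_k$. If the $y_k$ are $\Q$-linearly independent modulo $\C$, then $\trdeg_\C\C(y,z)\ge m+\mathrm{rank}(D_jy_k)$.
\end{theorem}

Suppose that $F$ also contains $x_1,\dots,x_n$ with $D_jx_l=\delta_{j,l}$. The $F$-linear combinations of the $D_j$ which kill $\C(y,z)$ form a space of dimension $n-\mathrm{rank}(D_jy_k)$, and they are determined by their values on $x$. Hence
\begin{equation}\label{eq:ax}
\trdeg_\C\C(x,y,z)\ge n+m.
\end{equation}

\begin{lemma}\label{lem:risch}
In a tower, the $\gamma_ku_k$ are $\Q$-linearly independent modulo $\C$. If $(u,v)$ is a pair of type $\gamma$ with $u\in K$ and $v\in K[i]$, then, up to an additive constant, $u$ is a rational linear combination of the $u_k$ of type $\gamma$.
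\end{lemma}
\begin{proof}
A relation with largest index $k$ would make both $u_k$ and $v_k$ algebraic over $K_{k-1}[i]$. For the second statement, $\trdeg_\C K[i]=n+r$. By Inequality \ref{eq:ax}, $\gamma u$ is a rational combination of the $\gamma_ku_k$ modulo $\C$. Take real or imaginary parts.
\end{proof}

\begin{proposition}\label{prop:twist}
For each $c\in G$ there are unique derivations $D^c_1,\dots,D^c_n$ of $\K(\Omega)$ such that $D_j^cx_l=\delta_{j,l}$ and
\begin{equation}\label{eq:twist}
D_j^c\,e^{\gamma u}=c(\gamma)\,\gamma\,e^{\gamma u}D_j^cu
\end{equation}
for every elementary $u$ and $\gamma\in\{1,i\}$. They commute, preserve the top field of every tower, and are compatible with restriction to smaller domains. Moreover, $D_j^{(1,1)}=\partial_j$.
\end{proposition}
\begin{proof}
On a top field $K$, define $D_j^c$ by $D_j^cx_l=\delta_{j,l}$ and $\omega_k^c(D_j^c)=0$, using Lemma \ref{lem:tri}. Let $(u,v)$ be any pair with $u\in K$ and $v\in K[i]$. By Lemma \ref{lem:risch}, there are integers $m\ne0$ and $m_k$, with $m_k=0$ unless step $k$ has the same type as $(u,v)$, such that $mu-\sum m_ku_k$ and $v^m/\prod v_k^{m_k}$ are constant. So Equation \ref{eq:twist} holds for $(u,v)$. By Lemma \ref{lem:tri} (1), the derivations on a larger top field then restrict to those on a smaller one, and so they glue. Uniqueness and the remaining statements also follow from Lemma \ref{lem:tri}.
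\end{proof}

\subsection{Taylor expansions and the chain rule}

A function may be algebraic over a tower in a singular way, and a substitution may land in the singular locus. So the chain rule for $D^c$ requires an argument. In this subsection $c$ is fixed, $D=D^c$, and $A$ is an elementary ring on $\Omega$ which is stable under $D$.

\begin{lemma}\label{lem:taylor}
For each $p\in\Omega$, the algebra homomorphism
\[
\tau\colon A\to\R[[h_1,\dots,h_n]],\qquad \tau(f)=\sum_I(D^If)(p)\,\frac{h^I}{I!},
\]
is injective. In particular, an element of $A$ killed by all $D_j$ is constant.
\end{lemma}
\begin{proof}
Note that $\tau(D_jf)=\partial\tau(f)/\partial h_j$ and $\tau(x_j)=p_j+h_j$. Fix a tower in $A$. We prove injectivity on $A_k$ by induction. It suffices to show that $\trdeg_\R\tau(A_k)\ge n+k$, because a nonzero prime ideal of the integral domain $A_k$ has a quotient of smaller transcendence degree. This is clear for $k=0$.

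For $k\ge1$, we apply Inequality \ref{eq:ax} in the fraction field of $\C[[h]]$, with $y_l=c_l\gamma_l\tau(u_l)$ and $z_l=\tau(v_l)$ for $l\le k$. We must check independence. Taking real or imaginary parts in a relation gives a nontrivial integer combination $u=\sum_{l\le k}m_lu_l$ of steps of one type such that $\tau(u)$ is constant. By Equation \ref{eq:twist}, $\tau(v)$ is also constant, where $v=\prod v_l^{m_l}$. One of $u$ and $v$ lies in $A_{k-1}[i]$, where $\tau$ is injective. Hence $u$ is constant, which contradicts Lemma \ref{lem:risch}.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $g\colon\Omega'\to\Omega$ be a map between domains whose components lie in the top field $K'_0$ of a tower on $\Omega'$. Let $f\in A$ lie in the top field of a tower $(u_k,v_k)$ in $A$. Then $f\circ g$ lies in the top field of a tower obtained by appending some of the pairs $(u_k\circ g,v_k\circ g)$ to the given tower on $\Omega'$. Moreover, Equation \ref{eq:chain} holds.
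\end{lemma}
\begin{proof}
Consider the homomorphism
\[
\rho\colon A\to\OO(\Omega')[[h_1,\dots,h_n]],\qquad\rho(f)=\sum_I\big((D^If)\circ g\big)\frac{h^I}{I!}.
\]
It is injective, by Lemma \ref{lem:taylor} at any point in the image of $g$.

\textbf{i. The composite is elementary.} Let $K_k'$ be the algebraic closure in $\mathcal M(\Omega')$ of the field obtained from $K_0'$ by adjoining the pairs $(u_l\circ g,v_l\circ g)$, $l\le k$. We prove by induction that $A_k\circ g\subseteq K_k'$. Put $B=\R[x]$ if $k=0$, and $B=A_{k-1}[u_k,\re v_k,\im v_k]$ otherwise. By Equation \ref{eq:twist}, $B$ is stable under $D$, so $\rho(B)\subseteq K_k'[[h]]$.

Each $f\in A_k$ satisfies a nontrivial equation $\sum_mb_mf^m=0$ over $B$. Let $e$ be the least order of the series $\rho(b_m)$. The part of degree $e$ of $\sum_m\rho(b_m)\rho(f)^m=0$ gives a nontrivial equation for $f\circ g$ over $K_k'$. This completes the induction. It also shows that one of $u_k\circ g$, $v_k\circ g$ lies in $K'_{k-1}[i]$, so the first assertion follows.

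\textbf{ii. The chain rule.} We now know that $\rho$ takes values in $\K(\Omega')[[h]]$. On this ring, consider the derivation
\[
Y=D_j-\sum_l(D_jg_l)\frac{\partial}{\partial h_l},
\]
where $D_j$ acts on coefficients. We have $Y\rho(x_l)=0$. For a pair $(u,v)$ of the tower, of type $\gamma$, Equation \ref{eq:twist} gives
\[
\rho(v)=(v\circ g)\exp\big(c(\gamma)\gamma(\rho(u)-u\circ g)\big).
\]
Using Equation \ref{eq:twist} for $u\circ g$, we deduce that $Y\rho(v)=c(\gamma)\gamma\rho(v)\,Y\rho(u)$. Since $\rho$ is injective, $Y\rho$ extends to a derivation on the fraction field of $A\cap K$. It is zero by Lemma \ref{lem:tri} (1). Setting $h=0$ in $Y\rho(f)=0$ gives Equation \ref{eq:chain}.
\end{proof}

\begin{example}
Take any family of analytic functions algebraic over the rings $\E(n)$, such as $\sin x/x$. The theory generated by $\E$, these functions, and all their partial derivatives is stable under $\partial$. It is elementary, by Lemma \ref{lem:chain} with $c=(1,1)$ and induction on composites.
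\end{example}

\section{The deriving transformations on an elementary theory}\label{sec:class}

\subsection{The classification}

For an elementary theory $\T$, put
\[
\Der(\T)=\{c\in G\mid\text{each }\T(n)\text{ is stable under }D^c\}.
\]

\begin{theorem}\label{thm:class}
Let $\T$ be an elementary theory. The map $c\mapsto D^c$ induces a bijection from $\Der(\T)$ to the set of deriving transformations on $S^\T$. Moreover, $\Der(\E)=G$.
\end{theorem}
\begin{proof}
\textbf{i. Existence.} If $c\in\Der(\T)$, then $D^c$ is a derivative on $\T$ by Proposition \ref{prop:twist} and Lemma \ref{lem:chain}. It gives a deriving transformation by Proposition \ref{prop:dict}. We recover $c$ from $D^ce^x$ and $D^c\sin x$. Equation \ref{eq:twist} gives the four formulas displayed in the introduction, and these show by induction that $\E(n)$ is stable under every $D^c$.

\textbf{ii. There are no others.} Let $D$ be a derivative on $\T$, and put $\psi_\gamma=De^{\gamma x}$. Apply $D_1$ to $e^{\gamma(x+y)}=e^{\gamma x}e^{\gamma y}$ and set $x=0$. This gives $\psi_\gamma(y)=\psi_\gamma(0)e^{\gamma y}$. The number $a=\psi_1(0)$ is real. Differentiating $\cos^2x+\sin^2x=1$ shows that $\psi_i(0)=ib$ with $b$ real. By the chain rule, $D$ satisfies Equation \ref{eq:twist} for all $u\in\T(n)$, with $c=(a,b)$.

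Differentiating $\exp(\log(1+x^2))=1+x^2$ shows that $a\ne0$. Differentiating $(1-ix)e^{2i\arctan x}=1+ix$ shows that $b\ne0$. Every element of $\T(n)$ lies in the top field of a tower in $\T(n)$, so $D=D^c$ by Lemma \ref{lem:tri} (1).
\end{proof}

\subsection{The Kleisli category}

The objects $\R^n$ span a full subcategory of the opposite of the Kleisli category of $S^\T$. Its morphisms are the maps with components in $\T$. Every derivative makes it a Cartesian differential category \cite{BCS2009}, with differential combinator $\mathsf Df(x,w)=\sum_l(D_lf)(x)w_l$.

\begin{corollary}
Let $\T$ be elementary. Every differential combinator on this category, with its pointwise addition, comes from a unique $c\in\Der(\T)$.
\end{corollary}
\begin{proof}
The map $\mathsf Df(x,w)$ is additive and continuous in $w$, so it has the form $\sum_l(D_lf)(x)w_l$. The axioms of a combinator give additivity of the $D_l$, Equation \ref{eq:chain}, and $D_jx_l=\delta_{j,l}$. Constants have derivative zero, since they factor through $\R^0$.

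Put $q=D_1(xy)$. Differentiating the two distributive laws shows that $q$ is independent of $x$ and additive in $y$. Differentiating $x\cdot1=x$ then gives $q=y$. By symmetry and the chain rule, the $D_l$ are $\R$-linear derivations. They commute by the symmetry axiom for second derivatives. Now apply Theorem \ref{thm:class}.
\end{proof}

\begin{example}\label{ex:Lie}
The group law $(t,z)(t',z')=(t+t',z+e^{(1+i)t}z')$ on $\R\times\C$ has components in $\E$. Compute its Lie bracket as usual, by antisymmetrizing the mixed second derivative of the law at the identity, but using $D^c$. The result is $[(1,0),(0,z)]=(0,(a+ib)z)$. The ratio $|b/a|$ is an invariant of this Lie algebra, so one group has a continuum of non-isomorphic Lie algebras.
\end{example}

\section{The three maximal theories}\label{sec:max}

\subsection{Idea of the proof}

An elementary function is an algebraic function of $x$, $u_k$, and $v_k$, restricted to the graph on which $v_k=e^{\gamma_ku_k}$. The vector fields $\partial_j$ are tangent to this graph, and the fields $D_j^c$ point away from it. If a ring is stable under both, it is stable under their commutators. Its functions then extend formally to a larger manifold, which depends only on the line through $(1,1)$ and $c$.

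A singularity can cancel on this manifold when two different functions vanish on a common hypersurface. On the three lines $a=1$, $b=1$, and $a=b$, this happens for two of the three functions $x$, $e^x-1$, and $\sin x$. We will show that on any other line, a cancellation must already occur for the whole plane.

\subsection{Vertical derivations}

Fix a tower with top field $K$. By Lemma \ref{lem:tri}, there are derivations $\xi_1,\dots,\xi_r$ of $K$ with $\xi_kx_j=0$ and $\omega_l(\xi_k)=\delta_{k,l}$. They commute with each other and with the $\partial_j$, and $\xi_k$ kills $K_{k-1}$.

Let $W$ be the real span of the $u_k$ modulo constants. Choose linear combinations $w_1,\dots,w_d$ of the $u_k$ forming a basis of $W$, with dual basis $\varepsilon_1,\dots,\varepsilon_d$. For $(\alpha,\beta)\in\R^2$, put $\alpha_k=\alpha$ if $\gamma_k=1$ and $\alpha_k=\beta$ if $\gamma_k=i$. Define
\[
\xi_\varepsilon^{\alpha,\beta}=\sum_k\alpha_k\,\varepsilon(u_k)\,\xi_k\qquad(\varepsilon\in W^*).
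\]
This is linear in $\varepsilon$ and linear in $(\alpha,\beta)$. For $c=(a,b)$, let $\hh_c$ be the space of all $\xi_\varepsilon^{a-1,b-1}$. Comparing the values of the $\omega_k$ and the values on $x$, we obtain
\begin{equation}\label{eq:vert}
D_j^c=\partial_j+\sum_m(D_j^cw_m)\,\xi_{\varepsilon_m}^{a-1,b-1}.
\end{equation}

\begin{lemma}\label{lem:vert}
\begin{enumerate}
\item Suppose that the tower is in an elementary ring $A$ stable under $\partial$ and $D^c$. Let $R$ be the localization of $A\cap K$ at a point $p$. Then $R$ is stable under $\hh_c$.
\item Let $R\subseteq K$ be a subalgebra with $u_k\in R$ and $v_k^{\pm1}\in R[i]$ for all $k$. If $R$ is stable under $\partial$ and $\hh_c$, then it is stable under $D^c$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take iterated commutators of $D_j^c-\partial_j$ with the $\partial_l$. By Equation \ref{eq:vert}, $R$ is stable under
\[
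\sum_m(\partial^ID_j^cw_m)\,\xi_{\varepsilon_m}^{a-1,b-1}
\]
for all $I$ and $j$. The vectors $\big(\partial^ID_j^cw_m(p)\big)_m$ span $\R^d$. Otherwise, by analyticity, a nontrivial combination of the $w_m$ would be killed by all $D_j^c$, contradicting Lemma \ref{lem:taylor}. Choose $d$ of these vectors forming a basis. The corresponding matrix is invertible over the local ring $R$, so each $\xi_{\varepsilon_m}^{a-1,b-1}$ preserves $R$.

(2) We prove by induction that $D^c$ maps $R\cap K_k$ into $R$. On $K_0$ we have $D^c=\partial$. Assume the statement for $k-1$. Then $D_j^cu_l\in R$ for all $l\le k$; if step $k$ is logarithmic, use $D_j^cu_k=D_j^cv_k/(c_k\gamma_kv_k)$.

Choose the basis of $W$ so that $w_1,\dots,w_e$ are combinations of $u_1,\dots,u_k$ with the same span in $W$. For $m>e$, the form $\varepsilon_m$ vanishes on $u_1,\dots,u_k$, so $\xi^{a-1,b-1}_{\varepsilon_m}$ kills $K_k$. On $K_k$, the remaining terms of Equation \ref{eq:vert} have coefficients in $R$.
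\end{proof}

Call a theory \emph{local} if $\T(n)$ contains every function which is, near each point, a quotient of two elements of $\T(n)$ with nonvanishing denominator.

\begin{theorem}\label{thm:affine}
Let $\T$ be a local elementary theory stable under $\partial$. Then $\Der(\T)$ is the intersection of $G$ with an affine subspace of $\R^2$ containing $(1,1)$.
\end{theorem}
\begin{proof}
Consider the localizations $R$ of $\T(n)\cap K$, for all $n$, all towers in $\T(n)$, and all points. The pairs $(\alpha,\beta)$ such that each $R$ is stable under its derivations $\xi_\varepsilon^{\alpha,\beta}$ form a linear subspace. By Lemma \ref{lem:vert} and locality, a point $c\in G$ lies in $\Der(\T)$ if and only if $c-(1,1)$ lies in this subspace.
\end{proof}

\subsection{A general line forces the whole plane}

For a subset $H\subseteq G$, call an elementary function on $\Omega$ \emph{$H$-regular} if all its iterated derivatives under the $\partial_j$ and the $D_j^c$ with $c\in H$, in any order, are analytic on $\Omega$.

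We will use the following form of \cite[Proposition 4]{Rosenlicht}.

\begin{lemma}[Ax, Rosenlicht]\label{lem:ros}
Let $\kappa$ be a field containing $\C$. Let $y\in\kappa$ and $z_1,\dots,z_q\in\kappa^\times$, and let $\nu_1,\dots,\nu_q\in\C$ be $\Q$-linearly independent. If $\sum_l\nu_l\,\delta z_l/z_l=\delta y$ for every $\C$-linear derivation $\delta$ of $\kappa$, then all $z_l$ lie in $\C$.
\end{lemma}

\begin{proposition}\label{prop:generic}
Let $c=(a,b)\in G$ satisfy $a\ne1$, $b\ne1$, and $a\ne b$. If an elementary ring $A$ is stable under $\partial$ and $D^c$, then all its elements are $G$-regular.
\end{proposition}
\begin{proof}
\textbf{i. Reduction to one hypersurface.} Put $\alpha=a-1$, $\beta=b-1$, and $\xi_\varepsilon=\xi^{\alpha,\beta}_\varepsilon$. Fix a tower in $A$ and a point $p$. Let $R$ be the localization of $A\cap K$ at $p$, and $F$ its fraction field. By Lemma \ref{lem:tri}, the $\xi_k$ preserve $F$. By Lemma \ref{lem:vert} (1), $R$ is stable under the commuting family
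\[
\mathfrak d=\{\partial_1,\dots,\partial_n,\xi_{\varepsilon_1},\dots,\xi_{\varepsilon_d}\}.
\]
We thus have a Taylor homomorphism
\[
R[i]\to P=\C[[h_1,\dots,h_n,t_1,\dots,t_d]],\qquad
\hat f=\sum_{I,J}\big(\partial^I\xi_{\varepsilon_1}^{J_1}\cdots\xi_{\varepsilon_d}^{J_d}f\big)(p)\,\frac{h^It^J}{I!\,J!}.
\]
At $t=0$ it gives the usual Taylor series, so it is injective and extends to $F[i]$. It turns $\mathfrak d$ into the partial derivatives of $P$. For $w\in W\otimes\C$, put $t(w)=\sum_m\varepsilon_m(w)t_m$. Since $\omega_k(\partial_j)=0$ and $\omega_k(\xi_\varepsilon)=\alpha_k\varepsilon(u_k)$, we have
\begin{equation}\label{eq:hat}
\hat v_k=\exp\big(\gamma_k(\hat u_k+\alpha_kt(u_k))\big).
\end{equation}

Let $\tilde R=\{f\in F\mid\hat f\in P\}$. This ring contains $R$ and is stable under $\mathfrak d$. Its elements are analytic at $p$: set $t=0$, and use that divisibility of analytic germs can be tested on Taylor series. We will show that $\tilde R$ is stable under every $\xi_\varepsilon^{1,0}$. Since $\beta\ne0$, it is then stable under $\hh_{c'}$ for all $c'\in G$. By Lemma \ref{lem:vert} (2), it is stable under all $D^{c'}$, which proves the proposition.

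The ring $P$ is a unique factorization domain. So it suffices to show that, for each prime element $\pi\in P$, the valuation ring
\[
B=\{f\in F[i]\mid\hat f\in P_{(\pi)}\}
\]
is stable under every $\xi_\varepsilon^{1,0}$. Suppose that $\xi_{\varepsilon_0}^{1,0}$ does not preserve $B$. Then $B\ne F[i]$, so $B$ is a discrete valuation ring. Let $s$ be a uniformizer and $\kappa$ the residue field. The family $\mathfrak d$ preserves $B$.

\textbf{ii. Transversal and tangential derivations.} Some partial derivative of $\pi$ has smaller order than $\pi$, and so is not divisible by $\pi$. Let $Z\in\mathfrak d$ be the corresponding derivation. If $\hat s$ has $\pi$-adic valuation $m$, then $\widehat{Zs}$ has valuation $m-1$. All valuations of elements of $F[i]^\times$ are multiples of $m$, so $m=1$ and $Zs$ is a unit of $B$.

Put $Z_0=(Zs)^{-1}Z$. The \emph{tangential} derivations $Z'-(Z's)Z_0$, for $Z'\in\mathfrak d$, preserve $B$ and kill $s$. They therefore act on $\kappa$.

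Their common kernel in $\kappa$ is $\C$. Indeed, if the residue of $g\in B$ is in this kernel, then the gradient of $\hat g$ is proportional to that of $\pi$ modulo $\pi$. By Weierstrass preparation, in suitable linear coordinates $y_1,\dots,y_{n+d}$, the fraction field of $P/\pi P$ is finite over that of $\C[[y_1,\dots,y_{n+d-1}]]$. The proportionality says that the extensions of $\partial/\partial y_1,\dots,\partial/\partial y_{n+d-1}$ kill the residue of $\hat g$. Its minimal polynomial then has constant coefficients, so it lies in $\C$.

\textbf{iii. A constant polar vector.} Let $\Gamma\subseteq F[i]^r$ be the $B$-module generated by $B^r$ and the vectors $(\xi_1g,\dots,\xi_rg)$, $g\in B$. Since $\mathfrak d$ commutes with the $\xi_k$, its componentwise action preserves $\Gamma$. Consider the linear form
\[
\ell(y)=\sum_{\gamma_k=1}\varepsilon_0(u_k)\,y_k.
\]
By assumption, $\ell(\Gamma)\not\subseteq B$. Choose $y\in\Gamma$ with $\ell(y)\notin B$, having a pole of least possible order $e\ge1$.

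We claim that $e=1$. Otherwise, $y'=s^{e-1}y$ has a simple pole, so $\ell(y')\in B$ and $\ell(Z_0^{e-1}y')\in B$. But
\[
Z_0^{e-1}y'=(-1)^{e-1}(e-1)!\,y+y'',
\]
where $y''\in\Gamma$ has a pole of order less than $e$. So $\ell(y'')\in B$, and hence $\ell(y)\in B$, a contradiction.

Let $N\subseteq\kappa^r$ be the image of $B^r\cap s\Gamma$. We have just shown that $\ell$ is nonzero on $N$. The subspace $N$ is stable under the tangential derivations, so these kill its basis in reduced echelon form. By part ii, this basis lies in $\C^r$. Choose $\lambda\in N\cap\C^r$ with $\ell(\lambda)\ne0$, and put
\[
U=\sum_{\gamma_k=1}\lambda_ku_k,\qquad\Theta=\sum_{\gamma_k=i}\lambda_ku_k.
\]
Since $\varepsilon_0(U)=\ell(\lambda)\ne0$, the function $U$ is not constant.

Each $\xi_\varepsilon$ preserves $B$. So the form $\sum_k\alpha_k\varepsilon(u_k)y_k$ maps $\Gamma$ into $B$, and vanishes on $N$. This holds for all $\varepsilon$, and therefore
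\begin{equation}\label{eq:rel}
\alpha U+\beta\Theta\ \text{ is constant.}
\end{equation}

\textbf{iv. Two series constant along the hypersurface.} Let $\delta$ be a $\C$-linear derivation of $\kappa$. Identify the completion of $B$ with $\kappa[[s]]$ as a $\C$-algebra, and let $\delta$ act on coefficients. This gives a derivation $\tilde\delta\colon F[i]\to\kappa((s))$ which maps $B$ into $\kappa[[s]]$. By Lemma \ref{lem:tri} (1),
\[
\tilde\delta g=\sum_j(\partial_jg)\,\tilde\delta x_j+\sum_k(\xi_kg)\,\omega_k(\tilde\delta).
\]
The $u_k$ and $v_k^{\pm1}$ lie in $B$, so $\omega_k(\tilde\delta)\in\kappa[[s]]$. It follows that $\sum_ky_k\omega_k(\tilde\delta)\in\kappa[[s]]$ for all $y\in\Gamma$. Hence $\sum_k\lambda_k\omega_k(\tilde\delta)$ is zero modulo $s$. Put $\chi_k=\lambda_k/\gamma_k$. In $\kappa$, we have obtained
\[
\sum_k\chi_k\frac{\delta v_k}{v_k}=\delta(U+\Theta).
\]
Write $\chi=\sum_l\nu_lm_l$, with $m_l\in\mathbb Z^r$ and $\Q$-linearly independent $\nu_l\in\C$. By Lemma \ref{lem:ros}, each product $\prod_kv_k^{m_{l,k}}$ has constant residue. Take logarithms in Equation \ref{eq:hat}. We find that
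\[
\sum_k\chi'_k\gamma_k\big(\hat u_k+\alpha_kt(u_k)\big)\in\C+\pi P
\]
when $\chi'$ is one of the $m_l$, and hence when $\chi'$ is any complex combination of them. Since the $m_l$ are real, we can take for $\chi'$ both $\chi$ and its complex conjugate.

By Relation \ref{eq:rel}, the choice $\chi'=\chi$ gives $(1-\alpha/\beta)\hat U$, up to a constant. Let $U^*$ be the complex conjugate of $U$. For the conjugate choice, $\chi'_k\gamma_k$ is $\bar\lambda_k$ at steps of type $1$ and $-\bar\lambda_k$ at steps of type $i$. As $\alpha\ne\beta$, we conclude that both
\[
\hat U\qquad\text{and}\qquad Q=(1+\alpha/\beta)\,\widehat{U^*}+2\alpha\,t(U^*)
\]
lie in $\C+\pi P$.

\textbf{v. Contradiction.} Let $k$ be least such that $U$ lies in the span of $u_1,\dots,u_k$ in $W\otimes\C$. Choose $\varepsilon\in W^*$ with $\varepsilon(u_k)=1$ and $\varepsilon(u_l)=0$ for $l<k$. Then $\varepsilon(U)\ne0$. The derivation $\xi_\varepsilon$ kills $K_{k-1}$ and satisfies $\omega_k(\xi_\varepsilon)=\alpha_k$. Hence $\xi_\varepsilon u_k=-\theta$, where $\theta=0$ if step $k$ is exponential and $\theta=\alpha_k$ if it is logarithmic.

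Let $Y$ be the constant vector field of $P$ corresponding to $\xi_\varepsilon$. Then
\[
Y\hat U=-\theta\,\varepsilon(U),\qquad YQ=\big(2\alpha-(1+\alpha/\beta)\theta\big)\,\varepsilon(U^*).
\]
For $\theta=0,\alpha,\beta$, the factor in parentheses is respectively $2\alpha$, $\alpha(1-\alpha/\beta)$, and $\alpha-\beta$. So $YQ$ is a nonzero constant. The series $Q_0=Q-Q(0)$ lies in $\pi P$ and has order one, so it generates $\pi P$.

Put $\nu=Y\hat U/YQ\in\C$. The series $\hat U-\hat U(0)-\nu Q_0$ is divisible by $Q_0$ and is killed by $Y$. It must be zero, since $Y$ lowers every positive $Q_0$-adic valuation by exactly one. Thus, up to an additive constant,
\[
\hat U-\nu(1+\alpha/\beta)\,\widehat{U^*}=2\alpha\nu\,t(U^*).
\]
Setting $t=0$ shows that the function $U-\nu(1+\alpha/\beta)U^*$ is constant. So the left-hand side is constant, and $\nu\,t(U^*)=0$. Since $U^*$ is not constant, $\nu=0$. But then $U$ is constant, contrary to part iii.
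\end{proof}

\subsection{The maximal theories}

Let $H$ be one of the five distinguished subgroups of Table \ref{table}. Define $\LL_H(\Omega)$ as the set of $H$-regular functions on $\Omega$ which lie in the top field of a tower whose $u_k$ are all $H$-regular. If $u$ is $H$-regular, so are the real and imaginary parts of $e^{\pm\gamma u}$. Hence $\LL_H(\Omega)$ is the largest elementary ring on $\Omega$ stable under $\partial$ and under all $D^c$, $c\in H$. Put $\LL_H(n)=\LL_H(\R^n)$.

\begin{lemma}\label{lem:comp}
If $f\in\LL_H(\Omega)$ and $g\colon\Omega'\to\Omega$ has components in $\LL_H(\Omega')$, then $f\circ g\in\LL_H(\Omega')$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:chain}, the algebra generated by $\LL_H(\Omega')$ and $\LL_H(\Omega)\circ g$ is an elementary ring stable under $\partial$ and all $D^c$, $c\in H$. It is therefore equal to $\LL_H(\Omega')$.
\end{proof}

\begin{theorem}\label{thm:main}
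\begin{enumerate}
\item For each distinguished subgroup $H$, the family $\LL_H$ is an elementary theory stable under $\partial$, and $\Der(\LL_H)=H$.
\item Let $\T$ be an elementary theory stable under $\partial$, and let $H$ be the smallest distinguished subgroup containing $\Der(\T)$. Then $\T\subseteq\LL_H$.
\item Among the elementary theories stable under $\partial$ which admit more than one deriving transformation, there are exactly three maximal ones, namely $\LL_{G_{\exp}}$, $\LL_{G_{\sin}}$, and $\LL_{G_\Delta}$. Every other one is contained in one of these.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Theorem \ref{thm:class} and Lemma \ref{lem:comp}, $\LL_H$ is an elementary theory and $H\subseteq\Der(\LL_H)$. Consider the analytic functions
\[
f_{\exp}=\frac{e^x-1}{x},\qquad f_{\sin}=\frac{\sin x}{x},\qquad f_\Delta=\frac{\sin x}{e^x-1}.
\]
If $a=1$, then $D^c=\partial$ on $\R(x,e^x)$. If $b=1$, then $D^c=\partial$ on $\R(x,\cos x,\sin x)$. If $a=b$, then $D^c=a\partial$ on $\R(e^x,\cos x,\sin x)$. So these functions belong to $\LL_{G_{\exp}}$, $\LL_{G_{\sin}}$, and $\LL_{G_\Delta}$ respectively. All three belong to $\LL_{G_0}$.

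Conversely, suppose that $D^c$ of one of them is analytic. Apply $D^c$ to the corresponding equation
\[
xf_{\exp}=e^x-1,\qquad xf_{\sin}=\sin x,\qquad(e^x-1)f_\Delta=\sin x,
\]
and evaluate at $0$. We obtain $a=1$, $b=1$, and $a=b$ respectively. Hence $\Der(\LL_H)\subseteq H$.

(2) It suffices to show that every function of $\T$ is $H$-regular, since it has a tower in $\T$. If $\Der(\T)$ contains a point outside the three lines, this is Proposition \ref{prop:generic}. Otherwise, $H$ is the intersection of $G$ with the affine hull of $\Der(\T)$. By Lemma \ref{lem:vert} (1) and linearity in $(\alpha,\beta)$, every localization $R$ of $\T(n)\cap K$ is stable under $\hh_c$ for all $c\in H$. By Lemma \ref{lem:vert} (2), it is stable under $D^c$ for all $c\in H$. This gives $H$-regularity at every point.

(3) The theory $\LL_G$ lies in each of the three theories. They are pairwise incomparable, by the proof of (1). Now use (1), (2), and Theorem \ref{thm:class}.
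\end{proof}

\begin{example}
Let $\T$ be an elementary theory stable under $\partial$ which contains $f=\sin(e^x-1)/x$. Then $S^\T$ has a unique deriving transformation. Indeed, let $H$ be as in Theorem \ref{thm:main} (2). Differentiating $xf=\sin(e^x-1)$ at $0$ gives $ab=1$ for all $(a,b)\in H$. The only distinguished subgroup contained in this hyperbola is $G_0$.
\end{example}

We have not determined whether a line other than the three distinguished ones can occur in Theorem \ref{thm:affine}. By Theorem \ref{thm:main}, such a theory would be properly contained in $\LL_G$.

\section{A criterion for uniqueness}\label{sec:crit}

We now describe the theories $\LL_H$ without using derivatives. Put
\[
\varphi_0(u)=u,\qquad\varphi_1(u)=e^u,\qquad\varphi_i(u)=e^{iu},\qquad c(0)=1.
\]
Given a distinguished subgroup $H$ and $\gamma,\gamma'\in\{0,1,i\}$, write $\gamma\sim\gamma'$ if $c(\gamma)=c(\gamma')$ for all $c\in H$. The five distinguished subgroups correspond in this way to the five partitions of $\{0,1,i\}$.

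\begin{definition}\label{def:neutral}
The \emph{$H$-neutral germs} at a point of $\R^m$ form the smallest algebra of real analytic germs which contains the coordinates and satisfies the following conditions. A complex germ is called neutral when its real and imaginary parts are.
\begin{enumerate}
\item[(N1)] An analytic germ which is algebraic over the neutral germs is neutral.
\item[(N2)] If $u$ is a real analytic germ, $\varphi_\gamma(u)$ is neutral, and $\gamma\sim\gamma'$, then $\varphi_{\gamma'}(\lambda u)$ is neutral for all $\lambda\in\R$.
\end{enumerate}
\end{definition}

Condition (N1) permits the cancellation of singularities. For $\gamma=\gamma'$, condition (N2) provides real powers of positive functions and of functions with values in the unit circle. Its other cases give the last column of Table \ref{table}. For instance, $(w^{\sqrt2}-1)/(w-1)$ is $G$-neutral at $w=1$.

\begin{theorem}\label{thm:normal}
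Let $\T$ be an elementary theory and $H$ a distinguished subgroup. Then $\T\subseteq\LL_H$ if and only if every function of $\T$ is, near every point, a composite of $H$-neutral germs and of germs of $\exp$, $\sin$, $\log$, and $\arctan$.
\end{theorem}
\begin{proof}
\textbf{i. Sufficiency.} We check by induction on Definition \ref{def:neutral} that a neutral germ $\Phi$ is elementary, has neutral partial derivatives, and satisfies $D_j^c\Phi=\partial_j\Phi$ for all $c\in H$. For (N1), differentiate a minimal polynomial. For (N2), the induction hypothesis for $\varphi_\gamma(u)$ shows that $\partial_ju$ is neutral and that $c(\gamma)D_j^cu=\partial_ju$. Therefore
\[
D_j^c\varphi_{\gamma'}(\lambda u)=\frac{c(\gamma')}{c(\gamma)}\,\partial_j\varphi_{\gamma'}(\lambda u)=\partial_j\varphi_{\gamma'}(\lambda u),
\]
and this germ is neutral.

It follows that neutral germs are $H$-regular, and so are the germs $u$ used in (N2). Hence every neutral germ lies in $\LL_H(\Omega)$ for a small enough domain $\Omega$. The same holds for germs of $\exp$, $\sin$, $\log$, and $\arctan$. By Lemma \ref{lem:comp}, every function of $\T$ is $H$-regular near each point, and hence on $\R^n$. Since it has a tower in $\T$, it lies in $\LL_H$.

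\textbf{ii. Coordinates for the converse.} Fix a tower in $\LL_H(n)$ and a point $p$. Let $R$ be the localization of $\LL_H(n)\cap K$ at $p$, and put $R_k=R\cap K_k$. By Lemma \ref{lem:vert} (1), $R$ is stable under $\hh=\sum_{c\in H}\hh_c$. Choose a basis $(\zeta_m)$ of $\hh$. As in Proposition \ref{prop:generic}, the $\partial_j$ and $\zeta_m$ give an injective Taylor homomorphism $f\mapsto\hat f$ from $R$ to $\R[[h,t]]$. Put
\[
\ell_k=\sum_m\omega_k(\zeta_m)t_m,\qquad\theta_k=\hat u_k+\ell_k,\qquad\text{so that}\quad\hat v_k=e^{\gamma_k\theta_k}.
\]
Since $\xi_l$ kills $K_k$ for $l>k$, the series of elements of $R_k$ depend only on $h$ and $\ell_1,\dots,\ell_k$.

Let $\Lambda$ be the set of indices $k$ such that $\ell_k$ is not in the span of $\ell_1,\dots,\ell_{k-1}$. The $\ell_k$ with $k\in\Lambda$ form a basis of the linear forms in $t$. For $k\in\Lambda$, put $y_k=u_k$ if step $k$ is logarithmic. If it is exponential, let $y_k$ be $e^{u_k}$ or $\sin(u_k-u_k(p))$, according to its type.

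In the first case $\theta_k$ is independent of $\ell_k$, and in the second case $\hat u_k$ is. Either way, $\partial\hat y_k/\partial\ell_k$ is nonzero at the origin. So $(\hat x,\hat y)$ has a triangular invertible Jacobian. Every $f\in R$ therefore satisfies $\hat f=\Phi_f(\hat x,\hat y)$ for a unique formal power series $\Phi_f$ centered at $(p,y(p))$. If $f\in R_k$, then $\Phi_f$ involves only $x$ and the $y_l$ with $l\le k$.

\textbf{iii. The series $\Phi_f$ are neutral.} We use the coordinates $(\hat x,\hat y)$, and argue by induction on $k$ for $f\in R_k$. A formal power series which is algebraic over the convergent ones is convergent, by \cite{Artin}. So (N1) settles the case $k=0$, and reduces the inductive step to $\hat u_k$ and $\hat v_k$. One of these is neutral by the induction hypothesis. There are three cases.

If $k\in\Lambda$, the other one is algebraic over the coordinate $\hat y_k$.

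If $\gamma_k\sim0$, then $\ell_k=0$ and $\hat v_k=e^{\gamma_k\hat u_k}$. So (N2) applies.

Finally, suppose that $k\notin\Lambda$ and $\gamma_k\not\sim0$. Write $\ell_k=\sum_{l<k}\lambda_l\ell_l$. By the definition of $\hh$, the function
\[
(c_k-1)u_k-\sum_{l<k}\lambda_l(c_l-1)u_l
\]
is constant for every $c\in H$. On $H$, the functions $c\mapsto c(\gamma)-1$ attached to the classes not containing $0$ are linearly independent. Hence $u_k-\sum'\lambda_lu_l$ is constant, where $\sum'$ runs over the $l<k$ with $\gamma_l\sim\gamma_k$.

It follows that step $k$ is exponential, that $\ell_k=\sum'\lambda_l\ell_l$, and that $\theta_k-\sum'\lambda_l\theta_l$ is constant. So $\hat v_k$ is a constant multiple of the product of the $\varphi_{\gamma_k}(\lambda_l\theta_l)$. Each factor is neutral by (N2), because $\varphi_{\gamma_l}(\theta_l)=\hat v_l$ is neutral.

\textbf{iv. Conclusion.} Setting $t=0$ gives $f=\Phi_f(x,y)$ near $p$. Up to an additive constant, each $y_k$ is the exponential, sine, logarithm, or arctangent of an element of $R_{k-1}$. In the last case this element is $\tan(u_k-u_k(p))$. By induction on $k$, every $f\in R$ is a composite of the required form.
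\end{proof}

\begin{corollary}\label{cor:crit}
For an elementary theory $\T$ stable under $\partial$, the following are equivalent.
\begin{enumerate}
\item For every elementary theory $\T'\supseteq\T$ stable under $\partial$, the usual derivative is the only deriving transformation on $S^{\T'}$.
\item For each of the three groups $H=G_{\exp},G_{\sin},G_\Delta$, some function of $\T$ fails, at some point, to be a composite of $H$-neutral germs and of germs of $\exp$, $\sin$, $\log$, and $\arctan$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem \ref{thm:main} (3), condition (1) says that $\T$ is contained in none of $\LL_{G_{\exp}}$, $\LL_{G_{\sin}}$, and $\LL_{G_\Delta}$. By Theorem \ref{thm:normal}, this is condition (2).
\end{proof}

\end{document}
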